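# The Mumford–Tate conjecture for products of abelian varieties in arbitrary characteristic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Commelin proved that, in characteristic 0, the Mumford–Tate conjecture passes from two abelian varieties to their product. We extend this to finitely generated fields of any characteristic. Suppose that each factor has a lift to characteristic 0 whose derived Mumford–Tate group is its derived $\ell$-adic monodromy group. Under a compatibility condition on common factors of type D, we show that the Tate classes on the product are generated by reductions of Hodge classes. More than one lift is needed: in every positive characteristic we construct such a product that has no lift of this kind.

## 1 Introduction

**1.1** — Let $A$ be an abelian variety over a finitely generated field $K$ of characteristic $p\ge0$, and fix a prime $\ell\neq p$. The *monodromy group* of an $\ell$-adic Galois representation is the identity component of the Zariski closure of its image. Write $G_\ell^\circ(A)$ for that of the Tate module.

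For $K\subset\mathbb C$, let $G_B(A)$ be the Mumford–Tate group. The connected centres of the two groups are known to agree [Va, UY]. Hence the Mumford–Tate conjecture has two equivalent forms:

- (G) $G_\ell^\circ(A)$ contains $G_B(A)^{\rm der}\otimes\mathbb Q_\ell$.
- (T) The Tate classes on the powers of $A$ are spanned by Hodge classes.

Commelin [Co] showed that these pass from two abelian varieties to their product.

Both forms make sense for $p>0$. A *Mumford–Tate lift* of $A$ is an abelian variety $\tilde A$ in characteristic 0, with good reduction $A'$ over $\bar K$, such that $A_{\bar K}$ is an isogeny factor of $A'$ and
$$G_\ell^\circ(A')\supset G_B(\tilde A)^{\rm der}\otimes\mathbb Q_\ell .$$
A class is *of Hodge origin* if it is obtained from reductions of Hodge classes on abelian varieties by linear combinations, cup products, pullbacks and pushforwards (see 2.2).

In characteristic 0, the existence of a Mumford–Tate lift is (G), and the statement that Tate classes are of Hodge origin is (T).

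**1.2 Main theorem.** — We prove the following in 6.2.

> *Let $A_1,\dots,A_r$ be abelian varieties over a finitely generated field of characteristic $p\geq0$, each with a Mumford–Tate lift. If $p>0$, assume that the lifts satisfy condition* (D) *below. Then every Tate class on every product $A_1^{n_1}\times\dots\times A_r^{n_r}$ is of Hodge origin.*

Condition (D) says that two simple factors of type D that carry the same Galois representation have the same symplectic nodes (see 4.4). It holds if no two lifts share a factor of type D. It also holds if all factors of type D have rank at least 5 and are of one kind, $\mathrm D^{\mathbb R}$ or $\mathrm D^{\mathbb H}$.

It follows that the Hodge conjecture for complex abelian varieties implies the Tate conjecture for all these products. For products of abelian varieties of $\mathrm{GL}_2$-type, no hypothesis on lifts is needed (6.3).

One would like the stronger conclusion that the product has a Mumford–Tate lift. In 7.1 we disprove this.

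> *For every prime $p$ there are abelian varieties $A_1$ and $A_2$, of dimensions $16$ and $8$, over a finitely generated field of characteristic $p$, such that both have a Mumford–Tate lift and $A_1\times A_2$ has none.*

**1.3 Remark.** —

1. For $p=0$ the main theorem is Commelin's, which completed work of Vasiu [Va]. Over a finite field the hypothesis always holds, by Honda–Tate theory, and the conclusion is due to Milne [Mi]. The new case is that of function fields of characteristic $p$. There is no condition on Newton polygons, and $p=2$ is allowed.

2. Jiang [Ji] studies a Mumford–Tate conjecture for ordinary abelian varieties in characteristic $p$, and Broe–Jiang [BJ] study versions of it for fourfolds. Lombardo [Lo] gives criteria for the monodromy group of a product to split.

3. The use of Goursat's lemma and of Deligne's construction follows [Va] and [Co]. Twisting by CM Hodge structures goes back to Deligne [De] and van Geemen [vG]. The freedom to change a signature by an isogeny in characteristic $p$ is used by Tian–Xiao [TX]. Bültel [Bü] uses tensor products at inert primes to produce unusual monodromy groups.

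4. I do not know whether (D) can be removed. Nor do I prove the Mumford–Tate conjecture itself in characteristic 0.

**1.4 Strategy of the proof.** — Commelin recovers Hodge cocharacters from the Galois representation. That step fails in characteristic $p$, where one abelian variety has lifts with different Hodge numbers. We use this freedom instead.

1. Deligne's construction reduces the problem to comparing two constituents of Tate modules that differ by a character.
2. That character shifts the Newton slopes by a constant at each prime above $p$.
3. We choose a new lift, adapted to the character, on which the shift is a twist by a CM Hodge structure. This lift need not be a Mumford–Tate lift.
4. The isogeny theorem then identifies the two constituents by a class of Hodge origin, and Goursat's lemma finishes the proof.

## 2 Classes of Hodge origin

*Readme. — We set up a category of motives that receives the Hodge classes of all lifts at once.*

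**2.1** — If $p=0$, embed $K$ in $k=\mathbb C$. Call every complex abelian variety *good*, and let it be its own reduction.

If $p>0$, put $k=\bar K$, and identify an algebraic closure of $W(k)[1/p]$ with $\mathbb C$. A complex abelian variety is *good* if it has good reduction over a finite extension of $W(k)[1/p]$. The choice of identification is harmless, because Hodge classes on abelian varieties are absolute [DMOS, I]. CM abelian varieties are good.

We freely replace $K$ by larger finitely generated subfields of $k$, and consider Galois representations up to this restriction. In particular, characters of finite order count as trivial. For $A$ over $k$ put $V(A)=T_\ell A\otimes\bar{\mathbb Q}_\ell$. If $A$ is the reduction of $\tilde A$, then $V(A)=H_1(\tilde A,\mathbb Q)\otimes\bar{\mathbb Q}_\ell$.

**2.2 Definition.** — The classes *of Hodge origin* form the smallest system of subspaces of the spaces $H^{2j}(A,\bar{\mathbb Q}_\ell(j))$, for $A$ an abelian variety over $k$, with the following two properties:

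- it contains the reductions of Hodge classes on good abelian varieties;
- it is stable under cup products, and under pullback and pushforward along homomorphisms.

**2.3 Lemma.** — *Classes of Hodge origin are Tate classes. They are linear combinations of algebraic classes if the Hodge conjecture holds for complex abelian varieties.*

*Proof.* By [DMOS, I], a Hodge class on $\tilde A$ is fixed by the Galois group of some finitely generated field of definition. This gives the first claim if $p=0$.

If $p>0$ and $\tilde A$ is good, we can spread it out over a finitely generated normal subring $R$ of the valuation ring of $\mathbb C$, with $1/\ell\in R$, so that the class is a global section of the corresponding local system. The image of $R\to k$ lies in a finitely generated field. So the reduction of the class is a Tate class.

The second claim follows from specialisation of cycles. ∎

**2.4** — Let $\mathcal M$ be the category of motives of abelian varieties over $k$ whose correspondences are the classes of Hodge origin, with the usual modified commutativity constraint. The Künneth projectors are combinations of graphs of multiplications, so they belong to $\mathcal M$. It is a pseudo-abelian rigid tensor category, with a faithful realisation in Galois representations.

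The Hodge structures $H_1(\tilde A)$, with $\tilde A$ good, generate a Tannakian category $\mathcal H$. Let $G$ be its Mumford–Tate group, base changed to $\bar{\mathbb Q}_\ell$. This is a connected pro-reductive group. Reduction defines a tensor functor
$$r\colon \operatorname{Rep}(G)\longrightarrow\mathcal M .$$
By 2.3, Galois acts on each representation of $G$ through the image of $G$.

**2.5** — We use the isogeny theorem of Tate, Zarhin, Mori and Faltings [Ta, Za, Fa]: the representation $V(A)$ is semisimple, and
$$\operatorname{Hom}(A,B)\otimes\bar{\mathbb Q}_\ell=\operatorname{Hom}_{\rm Gal}(V(A),V(B)).$$
Call an irreducible summand of some $V(A)$ a *piece*. The theorem shows that pieces are objects of $\mathcal M$, and that *pieces that are isomorphic as Galois representations are isomorphic in $\mathcal M$.*

**2.6 Lemma.** — *Let $\tilde A$ and $\tilde B$ be complex abelian varieties, with $\tilde A$ good. If the kernel of $G_B(\tilde A\times\tilde B)\to G_B(\tilde A)$ is central, then $\tilde B$ is good. In particular, $\tilde B$ is good if $H_1(\tilde B)\in\mathcal H$.*

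*Proof.* We may assume $p>0$. Over a large finite extension of $W(k)[1/p]$, inertia acts through $G_B(\tilde A\times\tilde B)(\mathbb Q_\ell)$. It acts unipotently by the semistable reduction theorem, and it acts trivially on $T_\ell\tilde A$. The centre of a reductive group contains no nontrivial unipotent element, so inertia acts trivially. Apply the criterion of Néron–Ogg–Shafarevich. ∎

## 3 Coefficients and slopes

*Readme. — We describe pieces by means of CM fields and deal with motives of rank one. We then construct lifts with prescribed Hodge numbers.*

**3.1** — Fix an embedding $\lambda\colon\bar{\mathbb Q}\to\bar{\mathbb Q}_\ell$. Let $L\subset\mathbb C$ be a CM field that is Galois over $\mathbb Q$. If $p>0$ we assume that $L$ contains an imaginary quadratic field in which $p$ splits.

An *$L$-abelian variety* $B$ is an abelian variety up to isogeny with an action of $L$. Its *rank* is $2\dim B/[L:\mathbb Q]$. It has a polarisation that induces complex conjugation on $L$ [Ko, §9]. Write $V(B)_\lambda$ for the summand of $V(B)$ on which $L$ acts via $\lambda$. Enlarging $L$ to $L'$ means replacing $B$ by $B\otimes_LL'$, which does not change $V(B)_\lambda$.

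For large $L$, every piece of $V(A)$ has the form $V(B)_\lambda$. Indeed, the centre of $\operatorname{End}^0(A)$ is a product of totally real fields and CM fields, so some $L$ splits this algebra. One takes for $B$ the simple $L$-linear factors of $A\otimes L$. The same argument applies to the irreducible $G$-summands of $H_1(\tilde A)\otimes\bar{\mathbb Q}_\ell$.

**3.2** — Normalise the Hodge cocharacter $\mu$ to have weights 1 and 0 on $H_1(\tilde A,\mathbb C)$, with weight 1 on the Lie algebra. Let $M$ be a Hodge structure with an action of $L$, and let $\tau\colon L\to\mathbb C$. The *Hodge weights at $\tau$* are the weights of $\mu$ on $M\otimes_{L,\tau}\mathbb C$.

Let $n\colon\operatorname{Hom}(L,\mathbb C)\to\mathbb Z$ be a function with $n(\tau)+n(\bar\tau)$ constant. There is a unique Hodge structure $N(n)$ of rank one over $L$ with Hodge weight $n(\tau)$ at $\tau$. If $n=1_\Phi$ for a CM type $\Phi$, then $N(n)=H_1(C_\Phi)$ for a CM abelian variety $C_\Phi$. Every $n$ is an integral combination of such functions, so $N(n)\in\mathcal H$.

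The $\lambda$-component of $N(n)$ is a character $\chi_n$ of $G$. Every character of $G$ has this form for some $L$ and $n$ [DMOS, III].

**3.3** — Suppose that $p>0$. Each $\tau$ induces a prime $\mathfrak p$ of $L$ above $p$. Let $H_{\mathfrak p}$ be the set of those $\tau$ that induce $\mathfrak p$. It has $d=[L_{\mathfrak p}:\mathbb Q_p]$ elements, and $\mathfrak p\ne\bar{\mathfrak p}$. Put
$$t_{\mathfrak p}(n)=\frac1d\sum_{\tau\in H_{\mathfrak p}}n(\tau).$$

Let $B$ be an $L$-abelian variety of rank $m$ over $k$. The Newton slopes of $B[\mathfrak p^\infty]$ form a sequence
$$0\le s_{\mathfrak p,1}\le\dots\le s_{\mathfrak p,m}\le1$$
in which each term is repeated $d$ times. Here the slope of an isoclinic group is its dimension divided by its height. The sequence is unchanged when $L$ is enlarged. The polarisation shows that the slopes at $\bar{\mathfrak p}$ are the numbers $1-s_{\mathfrak p,i}$.

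We need two standard facts (see [Ta2]).

- Over $\mathbb F_q$, Frobenius has an $L$-linear characteristic polynomial $f\in L[T]$. Its characteristic polynomial on $V(B)_\lambda$ is $\lambda(f)$. The $s_{\mathfrak p,i}$ are the $\mathfrak p$-adic valuations of the roots of $f$, normalised so that $q$ has valuation 1.
- The reduction of $C_\Phi$ is defined over a finite field and has slope $t_{\mathfrak p}(1_\Phi)$ at $\mathfrak p$ (Shimura–Taniyama).

The next lemma is a form of Milne's result [Mi].

**3.4 Lemma.** — *If Galois acts trivially on a character $\chi$ of $G$, then $r(\chi)\cong\mathbf 1$ in $\mathcal M$.*

*Proof.* If $p=0$, then $\chi$ is trivial, by the Mumford–Tate conjecture for CM abelian varieties [Po].

Let $p>0$ and $\chi=\chi_n$. By 3.3, Frobenius acts on $\chi$ by an element of $L$ whose normalised valuations are the $t_{\mathfrak p}(n)$. So these all vanish. It follows that $n(\bar\tau)=-n(\tau)$, and that $n$ is a sum of functions
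$$[\tau]-[\tau']-[\bar\tau]+[\bar\tau'],\qquad \tau\ne\tau'\in H_{\mathfrak p}.$$
Such a function equals $1_\Phi-1_{\Phi'}$. Here $\Phi$ is any CM type containing $\tau$ and $\bar\tau'$, and $\Phi'$ is obtained by conjugating these two elements.

The reductions of $C_\Phi$ and $C_{\Phi'}$ have the same slopes at every $\mathfrak p$. Over a common finite field, their Frobenius elements therefore have the same absolute values at all places of $L$, and differ by a root of unity. By 2.5, the pieces $r(\chi_{1_\Phi})$ and $r(\chi_{1_{\Phi'}})$ are isomorphic in $\mathcal M$. ∎

**3.5 Lemma.** — *Let $p>0$, and let $B$ be an $L$-abelian variety of rank $m$ over $k$. Let $\Phi_1,\dots,\Phi_m$ be CM types such that, for each $\mathfrak p$, the numbers $t_{\mathfrak p}(1_{\Phi_i})$ are the slopes $s_{\mathfrak p,i}$ in some order.*

*Then $B$ is the reduction of a good $L$-abelian variety whose Hodge weights at each $\tau$ are $1_{\Phi_1}(\tau),\dots,1_{\Phi_m}(\tau)$.*

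*Proof.* View $C=\prod C_{\Phi_i}$ as an abelian scheme over the ring of integers of a finite extension of $W(k)[1/p]$. Polarise $B$ and $C$ compatibly with $L$.

Choose one prime $\mathfrak p$ from each pair $\{\mathfrak p,\bar{\mathfrak p}\}$. Over the algebraically closed field $k$, isocrystals with an action of $L_{\mathfrak p}$ are classified by their slopes, by the theorems of Dieudonné–Manin and Skolem–Noether. Hence there is an $L$-linear quasi-isogeny
$$f_{\mathfrak p}\colon B[\mathfrak p^\infty]\to C_k[\mathfrak p^\infty].$$
Up to isogeny, the polarisations identify the $\bar{\mathfrak p}$-parts with the duals of the $\mathfrak p$-parts. Let $f_{\bar{\mathfrak p}}$ be the inverse of the dual of $f_{\mathfrak p}$. Together these maps give a quasi-isogeny $f\colon B[p^\infty]\to C_k[p^\infty]$ that respects $L$ and the polarisations.

Choose $B$ in its isogeny class so that $f$ is an isomorphism, and scale both polarisations so that they are integral. By the Serre–Tate theorem, $C[p^\infty]$ defines a formal lift of $B$, together with its polarisation and the action of an order in $L$. The polarisation makes this lift algebraic. Its Lie algebra is that of $C$, as a module over the order, which gives the stated Hodge weights. ∎

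## 4 Deligne's construction

*Readme. — Each simple factor of $G$ has one or two basic representations that occur in abelian varieties, up to a character. We recall this and state condition* (D).

**4.1** — A *simple factor* of $G$ is a simple adjoint quotient $P$ over $\bar{\mathbb Q}_\ell$. A representation *involves* $P$ if the corresponding simple ideal of $\operatorname{Lie}G$ acts nontrivially on it.

Each isomorphism $j\colon\mathbb C\to\bar{\mathbb Q}_\ell$ gives a cocharacter $j\mu$ of $P$, and hence a fractional cocharacter of its simply connected cover. A node of the Dynkin diagram of $P$ is *symplectic* if, for every $j$, the weights of $j\mu$ on the corresponding fundamental representation differ by at most 1. Let $S(P)$ be the set of symplectic nodes that are ends of the diagram.

**4.2** — We use the following results of Deligne [De, §1.3, 2.3.7–2.3.10]; see also [Co, §§6–7].

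(a) On an irreducible $G$-summand of $H_1(\tilde A)\otimes\bar{\mathbb Q}_\ell$, each simple factor acts either trivially or with highest weight a symplectic node.

(b) Every $P$ is of classical type, and $S(P)$ is as follows.

| Type | $S(P)$ |
|---|---|
| $\mathrm A_n$ | the standard representation and its dual |
| $\mathrm B_n$ | the spin representation |
| $\mathrm C_n$ | the standard representation |
| $\mathrm D_n$, $n\ge5$ | both half-spin representations ($\mathrm D^{\mathbb R}$), or the standard one ($\mathrm D^{\mathbb H}$) |
| $\mathrm D_4$ | one or two of the three ends |

Other symplectic nodes occur only in type A, where they give exterior powers of the standard representation.

(c) For $s\in S(P)$ there is a complex abelian variety $\tilde B$ with the following two properties. Its adjoint Mumford–Tate group, with its Hodge structure, is the $\mathbb Q$-simple factor that contains $P$. Moreover $H_1(\tilde B)\otimes\bar{\mathbb Q}_\ell$ has an irreducible summand $Y_{P,s}$ that involves only $P$ and has highest weight $s$.

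By 2.6 this $\tilde B$ is good. So $Y_{P,s}$ is a representation of $G$.

**4.3 Lemma.** — *An irreducible representation $X$ of $G$ is a summand of a tensor product of a character and of representations $Y_{P,s}$, with $P$ involved in $X$.*

*Proof.* Two irreducible representations with the same restriction to $G^{\rm der}$ differ by a character. So (a) and (b) give the claim for the summands of $H_1(\tilde A)\otimes\bar{\mathbb Q}_\ell$, and hence for their duals, which are Tate twists of such summands.

A general $X$ is therefore a summand of $\chi\otimes\bigotimes_PZ_P$, where $Z_P$ is a tensor product of representations $Y_{P,s}$. Thus $X\cong\chi\otimes\bigotimes_PX_P$, with $X_P$ an irreducible summand of $Z_P$. If $X$ does not involve $P$, then $X_P$ is a character. ∎

**4.4 Definition.** — A simple factor $P$ is *full* if the Galois image is Zariski dense in $P$. Two full factors $P$ and $P'$ are *linked* if there is an isomorphism $\phi\colon P\to P'$ that intertwines the Galois representations. Such a $\phi$ is unique.

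A set of full factors satisfies *condition* (D) if $\phi(S(P))=S(P')$ for each linked pair in it. By the table in 4.2, this is automatic outside type D.

**4.5 Lemma.** — *If $p=0$, condition* (D) *always holds.*

*Proof.* An isomorphism $j\colon\mathbb C\to\bar{\mathbb Q}_\ell$ embeds $K$ in a finite extension of $\mathbb Q_\ell$. The Hodge–Tate cocharacter of the resulting local representation is conjugate to $j\mu$; see [Bl] and the last lemma of [Co, §6]. Since $\phi$ respects Hodge–Tate cocharacters, it respects the class of $j\mu$ for every $j$. These classes determine the symplectic nodes. ∎

## 5 The main proposition

*Readme. — If two pieces differ by a Galois character, then a class of Hodge origin accounts for it. No hypothesis on monodromy groups is needed.*

**5.1 Proposition.** — *Let $U$ and $U'$ be pieces such that $U'\cong U\otimes\psi$ as Galois representations, for some character $\psi$. Then there is a character $\chi$ of $G$ such that $U'\cong U\otimes r(\chi)$ in $\mathcal M$.*

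**5.2** — Write $U=V(B)_\lambda$ and $U'=V(B')_\lambda$, where $B$ and $B'$ are $L$-abelian varieties of rank $m$. We first prove the following, possibly after enlarging $L$.

> $(*)$ There are good lifts $\tilde B$ and $\tilde B'$ of the $L$-abelian varieties $B$ and $B'$, and an integer-valued function $n$ with $n(\bar\tau)=-n(\tau)$, such that the Hodge weights of $\tilde B'$ at each $\tau$ are those of $\tilde B$ increased by $n(\tau)$.

**5.3 Characteristic 0.** — Take $\tilde B=B$ and $\tilde B'=B'$, and assume $L\subset K$. Given $\tau$, choose an embedding $j\colon K\to\bar{\mathbb Q}_\ell$ with $j\circ\tau=\lambda$ on $L$.

By the Hodge–Tate decomposition, the Hodge–Tate weights of $U$ relative to $j$ are the Hodge weights of $B$ at $\tau$. The same holds for $U'$ and $B'$. Twisting by a character shifts all these weights by one number $n(\tau)$, which must be an integer. Hodge symmetry gives $n(\bar\tau)=-n(\tau)$.

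**5.4 Characteristic $p$.** — Spread out $B$ and $B'$ over a normal variety over a finite field. By the Grothendieck–Katz theorem, there is a closed point at which all the groups $B[\mathfrak p^\infty]$ and $B'[\mathfrak p^\infty]$ have their generic slopes.

At this point, the Frobenius eigenvalues on $U'$ are those on $U$ multiplied by a single number, which is algebraic. By 3.3 there are rational numbers $t_{\mathfrak p}$ such that
$$s_{\mathfrak p,i}(B')=s_{\mathfrak p,i}(B)+t_{\mathfrak p}\quad\text{for all }i,\qquad t_{\bar{\mathfrak p}}=-t_{\mathfrak p}.$$
Adjoin roots of unity to $L$ until $d$ is a common denominator of all the slopes.

From each conjugate pair choose a prime $\mathfrak p$ with $t_{\mathfrak p}\ge0$, and order the set $H_{\mathfrak p}$. Define CM types $\Phi_1,\dots,\Phi_m$ and a function $n$ as follows:

- $\Phi_i\cap H_{\mathfrak p}$ consists of the first $d\,s_{\mathfrak p,i}(B)$ elements of $H_{\mathfrak p}$;
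- $n$ equals 1 on the last $d\,t_{\mathfrak p}$ elements of $H_{\mathfrak p}$ and 0 on the others, and $n(\bar\tau)=-n(\tau)$.

The slopes of $B'$ are at most 1, so $d\,s_{\mathfrak p,i}(B)+d\,t_{\mathfrak p}\le d$. Hence the two segments of $H_{\mathfrak p}$ are disjoint, and $1_{\Phi_i}+n=1_{\Phi_i'}$ for a CM type $\Phi_i'$.

The $\Phi_i$ have the slopes of $B$, and the $\Phi_i'$ have the slopes of $B'$. Two applications of 3.5 prove $(*)$.

**5.5 End of the proof.** — By $(*)$, the Hodge structure $H_1(\tilde B)\otimes_LN(n)$ has the same Hodge weights as $H_1(\tilde B')$. It lies in $\mathcal H$, so it is polarisable. Hence it is $H_1(\tilde B'')$ for an $L$-abelian variety $\tilde B''$, which is good by 2.6. Let $B''$ be the reduction. By construction,
$$V(B'')_\lambda\cong U\otimes r(\chi_n)\qquad\text{in }\mathcal M .$$

The $L$-linear determinants of $H_1(\tilde B')$ and $H_1(\tilde B'')$ have rank one and equal Hodge weights, so they are isomorphic. For Galois characters this says
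$$\psi^m\det U=\chi_n^m\det U .$$
Thus $\psi=\chi_n$ after a finite extension of $K$. The pieces $U'$ and $V(B'')_\lambda$ are then isomorphic as Galois representations. By 2.5 they are isomorphic in $\mathcal M$. This proves 5.1. ∎

## 6 The main theorem

Say that an object $M$ of $\mathcal M$ *satisfies* (T) if every Galois-invariant vector in its realisation comes from a morphism $\mathbf 1\to M$. This property passes to direct sums and to direct summands.

**6.1 Theorem.** — *Let $\mathcal P$ be a set of full simple factors of $G$. If $p>0$, assume that it satisfies* (D). *Then $r(X)$ satisfies* (T) *for every representation $X$ of $G$ that involves only factors in $\mathcal P$.*

*Proof.* We may assume that $\mathcal P$ is finite and $X$ is irreducible. By 4.5, condition (D) holds in all cases. Let $\mathcal P_0\subset\mathcal P$ contain one member of each linkage class.

First let $Z$ be a representation that involves only factors in $\mathcal P_0$. We show that $r(Z)$ satisfies (T), and for this we may take $Z$ irreducible. By Goursat's lemma, the Galois image is dense in $P\times P'$ for any two distinct members of $\mathcal P_0$. By Ribet's lemma [Ri, pp. 790–791], it is dense in $\prod_{P\in\mathcal P_0}P$.

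So the monodromy group of $Z$ contains the derived group of the image of $G$, and $Z$ is irreducible as a Galois representation. If $Z$ has a nonzero invariant vector, then it is a character with trivial Galois action, and $r(Z)\cong\mathbf 1$ by 3.4.

Now let $P\in\mathcal P$ and $s\in S(P)$. Let $\phi\colon P\to P_0$ link $P$ with $P_0\in\mathcal P_0$. By (D), the node $s_0=\phi(s)$ lies in $S(P_0)$. Since $P$ and $P_0$ are full, $Y_{P,s}$ and $Y_{P_0,s_0}$ are pieces. Their projective Galois representations are isomorphic via $\phi$, so they differ by a character. Proposition 5.1 gives
$$r(Y_{P,s})\cong r(Y_{P_0,s_0}\otimes\chi)$$
for some character $\chi$ of $G$.

By 4.3 it follows that $r(X)$ is a summand of $r(Z)$, for some $Z$ that involves only factors in $\mathcal P_0$. Hence $r(X)$ satisfies (T). ∎

**6.2 Theorem.** — *Let $A_1,\dots,A_r$ be abelian varieties over a finitely generated field of characteristic $p\ge0$, with Mumford–Tate lifts $\tilde A_1,\dots,\tilde A_r$. If $p>0$, assume that the set of simple factors involved in the $H_1(\tilde A_i)$ satisfies* (D).

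*Then every Tate class on $A=A_1^{n_1}\times\dots\times A_r^{n_r}$ is of Hodge origin. In particular, the Hodge conjecture for complex abelian varieties implies the Tate conjecture for $A$.*

*Proof.* The factors in question are full, by the definition of a Mumford–Tate lift. The motive with realisation $H^{2j}(A_k,\bar{\mathbb Q}_\ell(j))$ is a summand of $r(X)$, where
$$X=\Bigl(\textstyle\bigwedge^{2j}\bigoplus_i H^1(\tilde A_i)^{n_i}\Bigr)(j)\otimes\bar{\mathbb Q}_\ell .$$
Apply 6.1 and 2.3. ∎

**6.3 Corollary.** — *Let $A$ be an abelian variety over a finitely generated field of any characteristic. Suppose that the monodromy group of each piece $U\subset V(A)$ contains $\mathrm{SL}(U)$. Then all Tate classes on all powers of $A$ are of Hodge origin. This applies to every product of abelian varieties of $\mathrm{GL}_2$-type.*

*Proof.* Write $U=V(B)_\lambda$. For large $L$, the $L$-abelian variety $B$ has a good lift: if $p>0$, use 3.5 with CM types chosen as in 5.4. So $U\cong r(X_U)$ for a representation $X_U$ of $G$.

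The image of $G$ in $\mathrm{GL}(U)$ contains the monodromy group. Thus $X_U$ is a character, or it involves the single factor $\mathrm{PGL}(U)$, which is full and of type A. Apply 6.1 to the tensor constructions on the $X_U$.

For $\mathrm{GL}_2$-type the pieces have dimension at most 2, and a connected irreducible subgroup of $\mathrm{GL}_2$ contains $\mathrm{SL}_2$. ∎

## 7 A product without a Mumford–Tate lift

*Readme. — We take three pieces of rank two whose slopes differ by $1/2$. The tensor product of any two of them occurs in an abelian variety, up to a twist. A single lift for all three pairs would make the triple product occur too, and its slopes are too far apart.*

**7.1 Theorem.** — *For every prime $p$ there are abelian varieties $A_1$ and $A_2$, of dimensions $16$ and $8$, over a finitely generated field of characteristic $p$, such that $A_1$ and $A_2$ have Mumford–Tate lifts and $A_1\times A_2$ has none. All Tate classes on the powers of $A_1\times A_2$ are nevertheless of Hodge origin.*

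**7.2 A Shimura curve.** — Let $L$ be the compositum of a real quadratic field in which $p$ is inert and an imaginary quadratic field in which $p$ splits. There are two primes $\mathfrak p,\bar{\mathfrak p}$ above $p$. Write $H_{\mathfrak p}=\{\tau_1,\tau_2\}$.

Consider the PEL moduli scheme of abelian fourfolds with an action of $\mathcal O_L$, a compatible prime-to-$p$ polarisation, a sufficiently fine prime-to-$p$ level structure, and Hodge weights $\{0,1\}$ at $\tau_1$ and $\{0,0\}$ at $\tau_2$. It is a smooth curve over $W(\bar{\mathbb F}_p)$ [Ko, §5]. It is proper, because a nonzero toric part in a degeneration would make $\tau_2$ occur in the Lie algebra.

Let $X$ be a geometrically connected component of the special fibre, taken over a finite field, and let $B$ be the generic abelian variety on $X$. In characteristic 0 the geometric monodromy is an arithmetic group, with connected Zariski closure $\mathrm{SL}_2^2$ over $\bar{\mathbb Q}_\ell$. Specialisation of fundamental groups is surjective, so the same holds on $X$.

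The group $B[\mathfrak p^\infty]$ has dimension 1 and height 4, so its slopes are $(0,\frac12)$ or $(\frac14,\frac14)$. In the second case, at almost all closed points the ratio of the two Frobenius eigenvalues on $V(B)_\lambda$ would have absolute value 1 at every place. It would then be a root of unity of bounded order, which contradicts Chebotarev's theorem. So the slopes are $(0,\frac12)$.

Let $K$ be the function field of $X^3$. Let $B_1,B_2,B_3$ be the three pullbacks of $B$, and put $U_i=V(B_i)_\lambda$. The derived monodromy group of $B_1\times B_2\times B_3$ is $\mathrm{SL}_2^6$.

**7.3 The two factors.** — By 3.5, each $B_i$ has lifts $\tilde B_i^{(1)}$ and $\tilde B_i^{(2)}$. The lift $\tilde B_i^{(a)}$ has Hodge weights $\{0,1\}$ at $\tau_a$, and $\{0,0\}$ at the other element of $H_{\mathfrak p}$.

Choose one lift for each $i$. The derived Mumford–Tate group of their product lies in the product of the three special unitary groups, which is $\mathrm{SL}_2^6$. So it equals the derived monodromy group. This equality passes to every Hodge structure in the Tannakian category generated by these three lifts and by CM Hodge structures.

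Let $n$ equal 0 on $H_{\mathfrak p}$ and $-1$ on $H_{\bar{\mathfrak p}}$. For $i<j$, the Hodge structure
$$H_1(\tilde B_i^{(1)})\otimes_LH_1(\tilde B_j^{(2)})\otimes_LN(n)$$
has only the Hodge weights 0 and 1. It is therefore the homology of a good abelian variety $\tilde A_{ij}$ of dimension 8. Let $A_{ij}$ be the reduction, and put
$$A_1=A_{12}\times A_{13},\qquad A_2=A_{23}.$$

The variety $\tilde A_{12}\times\tilde A_{13}$ uses only $\tilde B_1^{(1)},\tilde B_2^{(2)},\tilde B_3^{(2)}$, so it is a Mumford–Tate lift of $A_1$. Likewise $\tilde A_{23}$ is a Mumford–Tate lift of $A_2$. All simple factors have type $\mathrm A_1$, so the last claim of 7.1 follows from 6.2.

**7.4 The obstruction.** — Suppose that $\tilde A$ is a Mumford–Tate lift of $A_1\times A_2$. The irreducible $G$-summands of $H_1(\tilde A)\otimes\bar{\mathbb Q}_\ell$ are then irreducible as Galois representations. So for each pair $i<j$ one of them, say $X_{ij}$, is a twist of $U_i\otimes U_j$ by a character.

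The Galois image is dense in the adjoint Mumford–Tate group of $\tilde A$. Hence this group has, for each $i$, a unique simple factor $P_i\cong\mathrm{PGL}_2$ that carries the projective representation of $U_i$. Let $Y_i$ be the two-dimensional representation attached to $P_i$ in 4.2(c). As a representation of $G$, the summand $X_{ij}$ is a twist of $Y_i\otimes Y_j$ by a character.

Every conjugate of the Hodge cocharacter has only the weights 0 and 1 on $X_{ij}$. It is therefore scalar on $Y_i$ or on $Y_j$. This holds for all three pairs, so it is non-scalar on at most one of $Y_1,Y_2,Y_3$.

Enlarge $L$, and write $Y_i$ as the $\lambda$-component of the homology $M_i$ of a good $L$-abelian variety of rank 2. By the previous paragraph, the Hodge weights of
$$M=M_1\otimes_LM_2\otimes_LM_3$$
at each $\tau$ lie in a set of two consecutive integers.

For $\tau$ in a fixed CM type, let $-n'(\tau)$ be the smallest of these weights, and put $n'(\bar\tau)=-2-n'(\tau)$. Then $M\otimes_LN(n')$ has type $\{(-1,0),(0,-1)\}$. By 2.6 it is the homology of a good abelian variety. The reduction $A'$ of that variety has a piece that is a twist of $U_1\otimes U_2\otimes U_3$ by a character.

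Spread out, and take a closed point with residue field $\mathbb F_q$ at which all three $B_i$ have their generic slopes. Extend the $\mathfrak p$-adic valuation to a valuation $v$ of $\bar{\mathbb Q}$ with $v(q)=1$. On each $U_i$, the valuations of the two Frobenius eigenvalues differ by $\frac12$. So $A'$ has two Frobenius eigenvalues whose valuations differ by $\frac32$.

This is impossible, because the Frobenius eigenvalues of an abelian variety over $\mathbb F_q$ have valuations in $[0,1]$. This completes the proof of 7.1. ∎

## References

[Bl] D. Blasius, *A $p$-adic property of Hodge classes on abelian varieties*, in Motives, Proc. Sympos. Pure Math. 55, part 2 (1994).

[BJ] M. Broe, R. Jiang, *The Tate conjecture for abelian fourfolds*, arXiv:2611.30237.

[Bü] O. Bültel, *Construction of abelian varieties with given monodromy*, Geom. Funct. Anal. 15 (2005).

[Co] J. Commelin, *The Mumford–Tate conjecture for products of abelian varieties*, Algebr. Geom. 6 (2019).

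[De] P. Deligne, *Variétés de Shimura: interprétation modulaire, et techniques de construction de modèles canoniques*, Proc. Sympos. Pure Math. 33, part 2 (1979).

[DMOS] P. Deligne, J. S. Milne, A. Ogus, K. Shih, *Hodge cycles, motives, and Shimura varieties*, Lecture Notes in Math. 900 (1982).

[Fa] G. Faltings, *Endlichkeitssätze für abelsche Varietäten über Zahlkörpern*, Invent. Math. 73 (1983); *Complements to Mordell*, in Rational points, Vieweg (1984).

[Ji] R. Jiang, *$p$-adic monodromy and mod $p$ unlikely intersections, I*, preprint.

[Ko] R. Kottwitz, *Points on some Shimura varieties over finite fields*, J. Amer. Math. Soc. 5 (1992).

[Lo] D. Lombardo, *On the $\ell$-adic Galois representations attached to nonsimple abelian varieties*, Ann. Inst. Fourier 66 (2016).

[Mi] J. S. Milne, *Lefschetz motives and the Tate conjecture*, Compositio Math. 117 (1999).

[Po] H. Pohlmann, *Algebraic cycles on abelian varieties of complex multiplication type*, Ann. of Math. 88 (1968).

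[Ri] K. Ribet, *Galois action on division points of abelian varieties with real multiplications*, Amer. J. Math. 98 (1976).

[Ta] J. Tate, *Endomorphisms of abelian varieties over finite fields*, Invent. Math. 2 (1966).

[Ta2] J. Tate, *Classes d'isogénie des variétés abéliennes sur un corps fini (d'après T. Honda)*, Séminaire Bourbaki 352 (1968).

[TX] Y. Tian, L. Xiao, *On Goren–Oort stratification for quaternionic Shimura varieties*, Compositio Math. 152 (2016).

[UY] E. Ullmo, A. Yafaev, *Mumford–Tate and generalised Shafarevich conjectures*, Ann. Math. Québec 37 (2013).

[vG] B. van Geemen, *Half twists of Hodge structures of CM-type*, J. Math. Soc. Japan 53 (2001).

[Va] A. Vasiu, *Some cases of the Mumford–Tate conjecture and Shimura varieties*, Indiana Univ. Math. J. 57 (2008).

[Za] Yu. Zarhin, *Abelian varieties over fields of finite characteristic*, Cent. Eur. J. Math. 12 (2014).
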